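\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\B}{|\mathcal{B}|}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\acts}{\curvearrowright}
\newcommand{\cat}{\operatorname{CAT}}
\newcommand{\out}{\operatorname{Out}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}

\begin{document}

\title[Groups quasi-isometric to RAAG's: a short proof]{A short proof of the Huang--Kleiner theorem on groups quasi-isometric to RAAG's}
\author{Claude}
\date{Autonomous unpublished manuscript}

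\begin{abstract}
Let $G$ be a right-angled Artin group with $\out(G)$ finite. Huang and Kleiner described the quasi-actions on $G$, and the groups quasi-isometric to $G$, by means of $\cat(0)$ cube complexes lying over the Davis building. We give a short proof of their theorems. The cube complex is obtained as a preimage in a product of trees, and minimal tracks are replaced by counting.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Overview}
Huang and Kleiner \cite{HK} proved that a group quasi-isometric to a right-angled Artin group (RAAG) with finite outer automorphism group acts geometrically on a $\cat(0)$ cube complex of a very particular kind, and that this property characterizes such groups. They start from a rigidity theorem for a single quasi-isometry, due to Huang \cite{Hua17}. From the same starting point we give a short and elementary proof of their two main theorems. No result proved in \cite{HK} is used.

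\subsection*{Background}
Cobounded quasi-actions on bushy trees of bounded valence can be promoted to isometric actions \cite{MSW}, and this was extended to proper non-elementary hyperbolic spaces in \cite{Mar}. The corresponding statement for the line is false, because of quasimorphisms. A RAAG is assembled from lines, so there are two problems to solve: to straighten the induced actions on these lines, and to combine the straightened lines into one space.

In \cite{HK} the first problem is solved with Dunwoody tracks of least complexity in a Rips complex. The second is solved by a theory of fiber functors and blow-ups of right-angled buildings; a wallspace argument, also given there, yields a weaker conclusion. These results were later applied to commensurability \cite{Hua18} and to measure equivalence \cite{HH}. We know of no other proof of the full theorems.

\subsection*{The setup}
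Fix a finite simplicial graph $\Ga$ with vertex set $V$. The RAAG $G=G(\Ga)$ is generated by $V$, subject to the relations that adjacent vertices commute. Let $X$ be the universal cover of its Salvetti complex. This is a $\cat(0)$ cube complex whose $1$-skeleton is the Cayley graph of $(G,V)$, and whose squares come from the defining relations.

Each clique $J\subset V$, possibly empty, generates a subgroup $G_J\cong\Z^J$. We call a coset $xG_J$ a \emph{standard flat} of \emph{rank} $|J|$, and a \emph{standard line} if $|J|=1$. Thus flats are for us subsets of $G$. The \emph{Davis building} $\B$ has a vertex for each standard flat, and a cube for each interval $[F,F']$ of the inclusion order. It is a $\cat(0)$ cube complex \cite{Dav}, and its set of rank $0$ vertices is $G$.

\subsection*{Rigidity of a single quasi-isometry}
A bijection of $G$ is \emph{flat-preserving} if it permutes the standard flats. It then induces a rank-preserving automorphism of $\B$.

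\begin{theorem}[{\cite[Section 4]{Hua17}, extending \cite{BKS}}]
\label{thm_rigidity}
Assume that $\out(G)$ is finite and $G\not\cong\Z$. Each $(L,A)$-quasi-isometry $G\to G$ is at finite sup distance from exactly one flat-preserving bijection, and this distance is bounded in terms of $L$, $A$ and $\Ga$.
\end{theorem}

We quote this theorem, exactly as \cite{HK} does. It is needed even to formulate part (a) of Theorem \ref{thm_quasi_action}.

\subsection*{The main results}
A map of cube complexes is \emph{cubical} if on every cube it is a projection to a face followed by an isometry onto a cube. Following \cite{HK}, a \emph{restriction quotient} is a cubical surjection between $\cat(0)$ cube complexes under which every point has convex preimage; the notion originates in \cite{CS}. We prove the next two statements, which are Theorems 1.5 and 1.6 of \cite{HK}.

\begin{theorem}
\label{thm_quasi_action}
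Assume that $\out(G)$ is finite and $G\not\cong\Z$, and let $\rho$ be a quasi-action of any group $H$ on $X$. There are a cubical action of $H$ on a $\cat(0)$ cube complex $Y$ and a restriction quotient $q:Y\to\B$ such that:
\begin{enumerate}[label=(\alph*)]
\item $q$ is equivariant for the action $H\acts\B$ that $\rho$ induces through Theorem \ref{thm_rigidity};
\item the fiber of $q$ over each rank $k$ vertex is $\R^k$ with its standard cubulation;
\item $\rho$ is quasiconjugate to $H\acts Y$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm_main}
Assume that $\out(G)$ is finite and $G\not\cong\Z$. For a finitely generated group $H$ the following are equivalent.
\begin{enumerate}
\item $H$ is quasi-isometric to $G$.
\item There are a geometric cubical action $H\acts Y$, a cubical action $H\acts\B$, and an equivariant restriction quotient $q:Y\to\B$ whose fiber over each rank $k$ vertex is $\R^k$ with its standard cubulation.
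\end{enumerate}
In particular, every group quasi-isometric to $G$ is cocompactly cubulated.
\end{theorem}

The complex $Y$ that we construct is uniformly locally finite. It also has the extra structure recorded in \cite[Theorem 6.4]{HK}; see Remark \ref{rem_exploded}.

\subsection*{Discussion of the proofs}
Each parallel class $\la$ of standard lines gives a coordinate $\pi_\la:G\to\Z$. These coordinates embed $\B$ in a product of infinite stars. We replace the center of each star by a line, and let $Y$ be the preimage of $\B$ in the new product. Its fibers and its symmetries can be read off one coordinate at a time. Its vertex set is connected and closed under medians, which shows at once that $Y$ is $\cat(0)$ and gives a formula for its metric.

For equivariance we must straighten the bi-Lipschitz permutations of $\Z$ by which $H$ acts on the coordinates. Counting points in images of rays assigns to each such permutation $u$ a nearby isometry $\bar u$, and $u\mapsto\bar u$ is a homomorphism. The straightening map sends $n$ to the midpoint of the bounded set of all $\bar u^{-1}u(n)$.

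For the implication (2)$\Rightarrow$(1) we look only at the fibers of rank $0$ and $1$. They reorder each standard line, and the reordered lines form a new copy of the Cayley graph of $G$.

Several ingredients come from earlier work. The coordinates, the induced permutations and the trees are the levels, factor actions and branched lines of \cite{HK}, and our complex is a different description of the blow-up considered there. Summing metrics over parallel classes appears in \cite{HK} and is developed systematically in \cite{Gen}. Lemma \ref{lem_reorder} is a version of Huang's coherent orderings \cite[Section 5]{Hua17}. That connected median subalgebras are isometrically embedded is well known, see \cite[Lemma 2.11]{HP}. Benjamini and Shamov \cite{BS} showed, by studying images of rays, that a bi-Lipschitz permutation of $\Z$ is close to an isometry. We select that isometry using the classical index of a commensurated set, see \cite{Cor}. Taking midpoints is the usual way to trivialize a bounded cocycle; Jiang \cite{Jia} combined \cite{BS} with the Gottschalk--Hedlund theorem in a similar spirit. We prove all of these facts in the form in which we need them.

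\subsection*{Organization of the paper}
Section \ref{sec_notation} lists notation, and Section \ref{sec_prelim} introduces the coordinates. Section \ref{sec_blowup} constructs $Y$. Section \ref{sec_main} proves both theorems, assuming a proposition about $\Z$ whose independent proof is in Section \ref{sec_Z}.

\section{Index of notation}
\label{sec_notation}
\begin{itemize}
\item $d_Z$: the edge-path metric on the vertices of a complex $Z$. Thus $d_X$ is the word metric on $G$.
\item $\La$: the set of parallel classes of standard lines; $\La(F)$: the classes of the lines contained in $F$ (Section \ref{subsec_coordinates}).
\item $C$: the star with center $o$ and set of leaves $\Z$.
\item $\pi_\la$: the coordinate associated with $\la\in\La$ (Section \ref{subsec_coordinates}).
\item $h_\la$: the permutation of $\Z$ induced by $h$ (Lemma \ref{lem_factor}).
\item $T_\la$, $c:P\to Q$: the trees, and the map between products of trees, used to define $Y$ (Section \ref{sec_blowup}).
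\end{itemize}

\section{Preliminaries}
\label{sec_prelim}

\subsection{Quasi-actions}
A \emph{quasi-action} of $H$ on a metric space is a family $\{\rho(h)\}_{h\in H}$ of self quasi-isometries with uniform constants, such that $\rho(1)$ is close to the identity and $\rho(g)\rho(h)$ is uniformly close to $\rho(gh)$. Quasi-actions $\rho,\rho'$ are \emph{quasiconjugate} if, for some quasi-isometry $\psi$, the maps $\psi\rho(h)$ and $\rho'(h)\psi$ are uniformly close. Metric properness and coboundedness are invariant under quasiconjugacy. An action is \emph{geometric} if it is properly discontinuous and cocompact.

\subsection{$\cat(0)$ cube complexes}
A connected graph is \emph{median} if for any three vertices there is a unique vertex, their \emph{median}, lying on a shortest path between each two of them. Trees are median. We use four standard facts.
\begin{enumerate}[label=(C\arabic*)]
\item In a $\cat(0)$ cube complex, a shortest edge path crosses no hyperplane twice \cite{Sag}.
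\item The $\cat(0)$ cube complexes are exactly the complexes obtained from median graphs by filling in every subgraph isomorphic to the $1$-skeleton of a cube \cite[Theorem 6.1]{Che}.
\item If a connected subcomplex of a $\cat(0)$ cube complex contains no two consecutive sides of any square, then it is a tree, and it contains all shortest edge paths between its vertices. This is a special case of the convexity of connected locally convex subcomplexes \cite[Section 2]{Hag}.
\item A finite dimensional $\cat(0)$ cube complex is quasi-isometric, by inclusion, to its vertex set with the edge-path metric \cite[Lemma 2.2]{CS}.
\end{enumerate}

\subsection{Coordinates on a RAAG and on its building}
\label{subsec_coordinates}
Until Section \ref{sec_main} the graph $\Ga$ is arbitrary. Call two standard lines \emph{neighbors} if they are disjoint and lie in a common standard flat of rank $2$. \emph{Parallelism} is the equivalence relation that this generates, and $\La$ is the set of its classes. Parallel lines are cosets of the same subgroup $\langle s\rangle$, $s\in V$.

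For $\la\in\La$, consider the $1$-cochain on $X$ whose value on the edge from $x$ to $xs$ is $1$ if $x\langle s\rangle\in\la$, and $0$ otherwise. Opposite sides of a square lie in neighboring lines, so this is a cocycle. Since $X$ is simply connected, it has a primitive $\pi_\la:G\to\Z$ with $\pi_\la(1)=0$. Thus \emph{$\pi_\la$ maps each line of $\la$ isometrically onto $\Z$ and is constant on every other standard line.} For fixed $x$, all but finitely many $\pi_\la(x)$ vanish.

If $F=xG_J$ is a standard flat, the set $\La(F)$ of classes of lines in $F$ has one element for each $s\in J$. The functions $\pi_\la$ with $\la\in\La(F)$ identify $F$ with $\Z^{\La(F)}$, and the standard flats in $F$ are obtained by fixing some of these coordinates. All other $\pi_\la$ are constant on $F$. We extend $\pi_\la$ to a map from the vertices of $\B$ to those of the star $C$: let $\pi_\la(F)=o$ if $\la\in\La(F)$, and otherwise let $\pi_\la(F)$ be the value of $\pi_\la$ on $F$.

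\begin{lemma}
\label{lem_distance}
For $x,y\in G$ and standard flats $F,F'$,
\[
d_X(x,y)=\sum_{\la}|\pi_\la(x)-\pi_\la(y)|,\qquad
d_{\B}(F,F')=\sum_\la d_C(\pi_\la(F),\pi_\la(F')).
\]
\end{lemma}

\begin{proof}
Along an edge of $X$ or $\B$ exactly one coordinate $\pi_\la$ changes, and it crosses a single edge $e$ of its target tree, $\R$ or $C$. Give the edge the label $(\la,e)$. It suffices to show that edges with the same label are dual to the same hyperplane. Indeed, by (C1) a shortest path then repeats no label, so its image in each target tree is a shortest path.

In $X$, the edges labeled $(\la,e)$ lie in the lines of $\la$, one in each line. Those in neighboring lines are joined by a strip of squares, as required.

In $\B$, each $\ell\in\la$ determines one edge $e_\ell=[\{x\},\ell]$ labeled $(\la,e)$. If $[F,F']$ is any edge with this label, then $F'$ contains a line $\ell\in\la$, and for every such $\ell$ the edges $e_\ell$ and $[F,F']$ are parallel in the cube $[\{x\},F']$. Taking $F'$ of rank $2$, we see that $e_\ell$ and $e_{\ell'}$ are dual to the same hyperplane whenever $\ell,\ell'$ are neighbors. The claim follows.
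\end{proof}

\subsection{Flat-preserving bijections}
A flat-preserving bijection sends neighbors to neighbors, so it permutes $\La$.

\begin{lemma}
\label{lem_factor}
For each flat-preserving bijection $h$ and each $\la\in\La$ there is a unique permutation $h_\la$ of $\Z$ with $\pi_{h\la}\circ h=h_\la\circ\pi_\la$ on $G$. We have $(gh)_\la=g_{h\la}\circ h_\la$, and if $h$ is $L$-bi-Lipschitz then so is $h_\la$.
\end{lemma}

\begin{proof}
For $\ell\in\la$ put $h_\la=\pi_{h\la}\circ h\circ(\pi_\la|_\ell)^{-1}$. This is unchanged if $\ell$ is replaced by a neighbor $\ell'$: points of $\ell$ and $\ell'$ with equal $\pi_\la$ lie on a line $m\notin\la$, and $\pi_{h\la}$ is constant on $h(m)$. So $\pi_{h\la}\circ h$ and $h_\la\circ\pi_\la$ agree on all lines of $\la$, and both are constant on each other line. The set where they agree is therefore nonempty and contains every standard line that it meets, so it is $G$. The other assertions follow from the formula for $h_\la$.
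\end{proof}

The next lemma is needed only for the implication (2)$\Rightarrow$(1) of Theorem \ref{thm_main} and for Remark \ref{rem_exploded}. Call a product $s_1^{n_1}\cdots s_k^{n_k}$, with $s_i\in V$ and $n_i\ne0$, \emph{reduced} if any two occurrences of a generator $s$ in the list $s_1,\dots,s_k$ are separated by a generator not commuting with $s$. The normal form theorem \cite{Gre,HM} says that every element of $G$ is a reduced product, and that a reduced product with $k\geq1$ is nontrivial.

\begin{lemma}[Reordering]
\label{lem_reorder}
For any family $\{b_\la\}_{\la\in\La}$ of permutations of $\Z$, there is a flat-preserving bijection $\phi$ such that every $b_{\phi\la}\circ\phi_\la$ is a translation.
\end{lemma}

\begin{proof}
For $x\in G$ and $s\in V$, let $\la$ be the class of $x\langle s\rangle$, and let $x*s$ be the point of this line at which $b_\la\pi_\la$ is one larger than at $x$. If $s,t$ are adjacent, then on each coset of $G_{\{s,t\}}$ the permutations $*s$ and $*t$ are the two unit translations in the coordinates $b_\la\pi_\la$, so they commute. Hence $*$ extends to a right action of $G$ on the set $G$.

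The group $\langle s\rangle$ acts simply transitively on each coset $x\langle s\rangle$. So the action is transitive, and the orbits of $G_J$ are the cosets $xG_J$. Also, for a nonempty reduced product,
\[
1*(s_1^{n_1}\cdots s_k^{n_k})=s_1^{m_1}\cdots s_k^{m_k}\qquad\text{with all }m_i\neq0 .
\]
The right side is reduced, hence nontrivial. Therefore $\phi(g)=1*g$ is a flat-preserving bijection. The identity $\phi(gs)=\phi(g)*s$ says that $b_{\phi\la}\phi_\la(n+1)=b_{\phi\la}\phi_\la(n)+1$.
\end{proof}

\section{The blow-up of the building}
\label{sec_blowup}

Suppose we are given surjections $f_\la:\Z\to\Z$, $\la\in\La$, which are quasi-isometries with uniform constants. Form a tree $T_\la$ from a copy of $\R$, its \emph{core}, by joining a new vertex $\hat n$ to $f_\la(n)$ for every $n\in\Z$. We call the vertices $\hat n$ \emph{tips}. Collapsing the core to $o$ gives a cubical map $c_\la:T_\la\to C$ with $c_\la(\hat n)=n$.

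Let $P\subset\prod_\la T_\la$ and $Q\subset\prod_\la C$ consist of the points with all but finitely many coordinates equal to $\hat0$, respectively $0$. These are cube complexes, and $c=\prod_\la c_\la:P\to Q$ is a cubical surjection. Their $1$-skeleta are median graphs, in which distances are sums over the coordinates and medians are taken coordinatewise. Each $c_\la$ maps segments onto segments, so $c$ preserves medians.

The map $F\mapsto(\pi_\la(F))_\la$ sends cubes of $\B$ to cubes of $Q$, and by Lemma \ref{lem_distance} it is isometric on vertices. We use it to regard $\B$ as a subcomplex of $Q$. By (C2), its vertex set is closed under medians, and it is \emph{full}: it contains every cube of $Q$ whose vertices it contains.

\begin{definition}
The \emph{blow-up} associated with $\{f_\la\}$ is
\[
Y=c^{-1}(\B)\subset P,\qquad q=c|_Y:Y\to\B .
\]
For $x\in G$, let $\iota(x)\in Y$ be the vertex whose coordinates are the tips $\widehat{\pi_\la(x)}$.
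\end{definition}

\begin{proposition}
\label{prop_blowup}
\mbox{}
\begin{enumerate}
\item $Y$ is a uniformly locally finite $\cat(0)$ cube complex, and $d_Y(y,y')=\sum_\la d_{T_\la}(y_\la,y'_\la)$ for all vertices $y,y'$.
\item $q$ is a restriction quotient, and its fiber over a rank $k$ vertex is $\R^k$ with its standard cubulation.
\item $\iota:G\to Y$ is a quasi-isometry.
\end{enumerate}
\end{proposition}

\begin{proof}
For any point $z\in\B$ we have $q^{-1}(z)=\prod_\la c_\la^{-1}(z_\la)$. The factor is the core if $z_\la=o$, and a point otherwise. In particular, the fiber over a vertex $F$ is $\R^{\La(F)}$.

(1) The fibers over vertices are connected and every edge of $\B$ lifts, so $Y$ is connected. Being the preimage of $\B$, it is a full subcomplex of $P$ whose vertex set is closed under the median $\mu$ of $P$.

Join distinct vertices $y,y'$ by an edge path $y_0,\dots,y_n$ in $Y$. The vertices $\mu(y,y',y_i)$ lie in $Y$ and run from $y$ to $y'$, and consecutive ones are equal or adjacent. The first of them that differs from $y$ is adjacent to $y$ and is $d_P$-closer to $y'$. By induction, $d_Y=d_P$ on the vertices of $Y$. This is the distance formula, and it shows that the $1$-skeleton of $Y$ is median. As $Y$ is full in a product of trees, it is $\cat(0)$ by (C2).

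Let $y$ be a vertex over $F$. The trees $T_\la$ have uniformly bounded valence, so boundedly many edges at $y$ change a coordinate in $\La(F)$. Any other edge at $y$ moves a tip into its core, and is determined by its image $[F,F']$. There are at most $|V|$ choices of $F'$. So $Y$ is uniformly locally finite, and in particular finite dimensional.

(2) Only the convexity of the fibers remains. The inclusion of $Y$ into $P$, with the $\ell^2$ product metric, is isometric on each cube. A straight segment in a fiber is a geodesic for the product metric, so it is also the $\cat(0)$ geodesic in $Y$ between its endpoints.

(3) For $m\neq n$ we have $d_{T_\la}(\hat m,\hat n)=2+|f_\la(m)-f_\la(n)|$, which is within a uniform multiplicative constant of $|m-n|$. Summing over $\la$ and using Lemma \ref{lem_distance}, we see that $\iota$ is a bi-Lipschitz embedding. Given a vertex $y$ over $F$, choose $x\in F$ with $f_\la(\pi_\la(x))=y_\la$ for all $\la\in\La(F)$. Then $d_Y(y,\iota(x))=|\La(F)|\leq|V|$. Now apply (C4).
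\end{proof}

\section{Quasi-actions on RAAG's}
\label{sec_main}

\subsection{The cubulation}
The maps $f_\la$ will come from the following statement, proved in Section \ref{sec_Z}. When $\La$ is a point it is \cite[Proposition 1.13]{HK}. Treating all $\la$ together saves us from choosing orbit representatives.

\begin{proposition}[Semiconjugacy]
\label{prop_semiconjugacy}
Let $H$ act on a set $\La$, and let $h_\la$ $(h\in H,\ \la\in\La)$ be $L$-bi-Lipschitz permutations of $\Z$ with $(gh)_\la=g_{h\la}\circ h_\la$. Then there are surjections $f_\la:\Z\to\Z$, which are quasi-isometries with constants depending only on $L$, and isometries $\tau_{h,\la}$ of $\Z$, such that
\[
f_{h\la}\circ h_\la=\tau_{h,\la}\circ f_\la .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm_quasi_action}]
Use a nearest vertex map $X\to G$ to quasiconjugate $\rho$ to a quasi-action on $G$. Then replace each of its maps by the flat-preserving bijection of Theorem \ref{thm_rigidity}. This is a uniformly bounded change, and by the uniqueness in that theorem the result is an action $H\acts G$. Its elements and their inverses send adjacent vertices to vertices a uniformly bounded distance apart, so they are all $L$-bi-Lipschitz for a single $L$.

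Apply Proposition \ref{prop_semiconjugacy} to the permutations $h_\la$ of Lemma \ref{lem_factor}, and let $q:Y\to\B$ be the blow-up associated with the resulting $\{f_\la\}$. By Proposition \ref{prop_blowup}, $q$ is a restriction quotient satisfying (b).

Using $h_\la$ on the tips and $\tau_{h,\la}$ on the core, we get an isomorphism $\hat h_\la:T_\la\to T_{h\la}$. Such an isomorphism is determined by its effect on tips, so $\widehat{(gh)}_\la=\hat g_{h\la}\circ\hat h_\la$. Moreover, for fixed $h$, the integer $h_\la(0)=\pi_{h\la}(h(1))$ is zero for all but finitely many $\la$. Hence
\[
(h\cdot y)_{h\la}=\hat h_\la(y_\la)
\]
defines a cubical action $H\acts P$. It descends through $c$ to an action on $Q$, which by Lemma \ref{lem_factor} sends each vertex $F$ of $\B$ to $h(F)$. So $Y$ is invariant, and both $q$ and $\iota$ are equivariant. This proves (a), and (c) follows from Proposition \ref{prop_blowup}(3).
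\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}, $(1)\Rightarrow(2)$]
A quasi-isometry $H\to X$ turns left translation on $H$ into a proper and cobounded quasi-action on $X$. The action $H\acts Y$ just constructed is then proper and cobounded. Since $Y$ is uniformly locally finite, this action is geometric.
\end{proof}

\subsection{The converse}
The hypotheses on $G$ play no role here.

\begin{proof}[Proof of Theorem \ref{thm_main}, $(2)\Rightarrow(1)$]
The rank of a vertex of $\B$ is the dimension of its fiber, so $H$ preserves rank. Identify $x\in G$ with the single vertex $q^{-1}(x)$. Then $G$ is an $H$-invariant subset of $Y$, and $H$ permutes its standard lines. Since the action is geometric, $Y$ has bounded valence and finitely many orbits of vertices.

\emph{Step 1: each standard line, with the metric $d_Y$, admits a $K$-bi-Lipschitz bijection to $\Z$, where $K$ does not depend on the line.}

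For a standard line $\ell$, let $C_\ell\subset\B$ be the union of the edges $[\{x\},\ell]$ with $x\in\ell$, and put $S_\ell=q^{-1}(C_\ell)$. Let $R_\ell\cong\R$ be the fiber over the vertex $\ell$. The vertices of $S_\ell$ are those of $R_\ell$ together with the points of $\ell$. Every edge lifts under a cubical surjection, so each $x\in\ell$ is adjacent to $R_\ell$, and $S_\ell$ is connected.

Suppose that two consecutive sides of a square $\sigma$ lie in $S_\ell$. Then $q(\sigma)$ is not a square, because a cube of $\B$ has at most one vertex of rank $0$. So $q(\sigma)$ is an edge or a vertex of $C_\ell$. Hence either a rank $0$ fiber contains a side of $\sigma$, or $R_\ell$ contains $\sigma$, and both are impossible. By (C3), $S_\ell$ is a tree containing all shortest paths between its vertices. It consists of the line $R_\ell$, with the points of $\ell$ attached as leaves.

Choose $M$ bounding the valence of $Y$, and also bounding the distance from each vertex of each $R_\ell$ to the set $\ell\subset Y$. This is possible because that distance is constant on $H$-orbits. Enumerate $\ell=\{x_i\}_{i\in\Z}$ in the order of the attaching points along $R_\ell$, breaking ties arbitrarily. Then
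\[
|i-j|/M\leq d_Y(x_i,x_j)\leq(2M+3)|i-j| ,
\]
so we may take $K=2M+3$.

\emph{Step 2: these bijections can be chosen of the form $b_\la\circ\pi_\la|_\ell$, where the permutation $b_\la$ depends only on the class $\la$ of $\ell$.}

Let $\ell\ne m$ be standard lines through $x$, and take $y\in\ell$ and $z\in m$. The median of $x,y,z$ in $Y$ lies in $S_\ell\cap S_m=\{x\}$, so
\begin{equation}
\label{eq_corner}
d_Y(y,z)=d_Y(y,x)+d_Y(x,z).
\end{equation}
Now let $\ell,\ell'\in\la$ be neighbors, let $x,y\in\ell$, and let $x',y'\in\ell'$ be the points with the same values of $\pi_\la$. Applying \eqref{eq_corner} at the four corners of this rectangle gives
\begin{align*}
d_Y(x,y)+d_Y(y,y')&=d_Y(x,y')=d_Y(x,x')+d_Y(x',y'),\\
d_Y(x,y)+d_Y(x,x')&=d_Y(y,x')=d_Y(y,y')+d_Y(x',y').
\end{align*}
Adding, we get $d_Y(x,y)=d_Y(x',y')$. So the metric on $\Z$ obtained by transporting $d_Y|_\ell$ through $\pi_\la$ is the same for all $\ell\in\la$, and Step 2 follows.

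\emph{Step 3: $Y$ is quasi-isometric to $G$.}

Apply Lemma \ref{lem_reorder} to $\{b_\la\}$, and put $\delta(x,y)=d_X(\phi^{-1}x,\phi^{-1}y)$. Then $\delta$ is the path metric of a copy of the Cayley graph, each of whose edges joins two points of a standard line. On a line of class $\la$, the map $b_\la\pi_\la$ is a $\delta$-isometry onto $\Z$. By Step 2, $\delta$ and $d_Y$ therefore agree up to the factor $K$ on every standard line. Summing along edges, we obtain
\[
d_Y(x,y)\leq K\delta(x,y),\qquad \delta(hx,hy)\leq K^2\delta(x,y)\qquad(x,y\in G,\ h\in H).
\]
Choose $r$ so that every vertex of $Y$ is within $r$ of $G$. The pairs $x,y\in G$ with $d_Y(x,y)\leq 2r+1$ fall into finitely many $H$-orbits. By the second inequality, $\delta$ is bounded on these pairs, say by $N$. Approximating the vertices of a shortest path in $Y$ by points of $G$ gives $\delta\leq Nd_Y$ on $G$.

Thus $\phi:G\to Y$ is a quasi-isometry. By the \v Svarc--Milnor lemma $H$ is quasi-isometric to $Y$, and hence to $G$.
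\end{proof}

\begin{remark}
\label{rem_exploded}
Theorem 6.4 of \cite{HK} adds that $Y$ is the image of $X_e$, the universal cover of the exploded Salvetti complex, under a restriction quotient $\Phi$ which is a quasi-isometry, and for which $q\circ\Phi$ is also a restriction quotient. This too can be seen in coordinates.

The vertices of $X_e$ are the pairs $(x,F)$, where $F$ is a standard flat and $x\in F$. An edge either moves $x$ one step within $F$, or fixes $x$ and moves $F$ along an edge of $\B$. By (C2), $X_e$ is therefore the blow-up $q_e:X_e\to\B$ associated with the identity maps of $\Z$.

Given $\{f_\la\}$ as in Section \ref{sec_blowup}, choose permutations $b_\la$ with $f_\la b_\la^{-1}$ nondecreasing, and take $\phi$ from Lemma \ref{lem_reorder}. Then $f_{\phi\la}\phi_\la$ is a nondecreasing surjection with uniformly finite fibers. Use it on the core, and $\phi_\la$ on the tips, to map the $\la$-th tree of $X_e$ onto $T_{\phi\la}$. This map just collapses disjoint core intervals of uniformly bounded length. The product of these maps restricts to a cubical surjection $\Phi:X_e\to Y$ with $q\Phi=\phi q_e$. The fibers of $\Phi$ are boxes in fibers of $q_e$, hence convex. By Proposition \ref{prop_blowup}(1), $\Phi$ is bi-Lipschitz on the vertices lying over $G$, which are coarsely dense in both complexes. So it is a quasi-isometry.
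\end{remark}

\section{Actions by quasi-isometries on $\Z$}
\label{sec_Z}

It remains to prove Proposition \ref{prop_semiconjugacy}. We take $L$ to be a positive integer.

\subsection{The isometry associated with a permutation}

\begin{lemma}
\label{lem_bar}
There is a homomorphism $u\mapsto\bar u$, from the group of bi-Lipschitz permutations of $\Z$ to the isometry group of $\Z$, such that $|u(n)-\bar u(n)|\leq L^2$ for all $n$ whenever $u$ is $L$-bi-Lipschitz.
\end{lemma}

\begin{proof}
For $A,A'\subset\Z$, write $A\approx A'$ if $A\setminus A'$ and $A'\setminus A$ are finite and of equal size. This is an equivalence relation, and every permutation of $\Z$ preserves it. A \emph{ray} with endpoint $n$ is one of the sets $\{k\geq n\}$ and $\{k\leq n\}$. Distinct rays are inequivalent, and the isometries of $\Z$ act simply transitively on the rays.

Let $N$ be a ray with endpoint $n$, and let $I=[u(n)-L^2,u(n)+L^2]\cap\Z$. On each of the two rays forming $\Z\setminus I$, the map $u^{-1}$ takes steps of size at most $L$ and stays at distance more than $L$ from $n$. So it stays on one side of $n$. The two sides are different, because $u^{-1}(\Z\setminus I)$ is cofinite. Thus $u(N)$ is the union of one of these two rays and a nonempty subset of $I$. Consequently,
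\begin{equation}
\label{eq_ray}
u(N)\text{ is equivalent to a ray with endpoint in }I.
\end{equation}

Let $\bar u$ be the unique isometry with $u(N_0)\approx\bar u(N_0)$, where $N_0=\{k\geq0\}$. The relation $u(A)\approx\bar u(A)$ persists when we add a point to $A$, remove a point from $A$, or replace $A$ by its complement. So it holds for every ray. Since $\bar u(N)$ has endpoint $\bar u(n)$, \eqref{eq_ray} gives $\bar u(n)\in I$. Finally,
\[
uv(N_0)\approx u\bar v(N_0)\approx\bar u\bar v(N_0),
\]
so $\overline{uv}=\bar u\bar v$.
\end{proof}

\subsection{The proof of Proposition \ref{prop_semiconjugacy}}
Extend the isometries of $\Z$ to $\R$. For $\la\in\La$ and $n\in\Z$, put
\[
E_\la(n)=\bigl\{(\overline{h_\la})^{-1}h_\la(n)\bigm| h\in H\bigr\},\qquad
m_\la(n)=\frac{\min E_\la(n)+\max E_\la(n)}{2}.
\]
By Lemma \ref{lem_bar}, $E_\la(n)\subset[n-L^2,n+L^2]$. So $m_\la(n)\in\frac12\Z$ is well defined, and $|m_\la(n)-n|\leq L^2$. For $g,h\in H$, the identity $(hg)_\la=h_{g\la}g_\la$ gives
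\[
(\overline{h_{g\la}})^{-1}h_{g\la}\,g_\la=\overline{g_\la}\;\bigl(\overline{(hg)_\la}\bigr)^{-1}(hg)_\la .
\]
Letting $h$ range over $H$, we find $E_{g\la}(g_\la(n))=\overline{g_\la}(E_\la(n))$. Hence
\begin{equation}
\label{eq_midpoint}
m_{g\la}\circ g_\la=\overline{g_\la}\circ m_\la .
\end{equation}

The set $D_\la=m_\la(\Z)$ is unbounded in both directions, and its gaps have length between $\frac12$ and $2L^2+1$. Choose an increasing bijection $j_\la:D_\la\to\Z$ and set $f_\la=j_\la\circ m_\la$. This is a surjective quasi-isometry with constants depending only on $L$. By \eqref{eq_midpoint}, $\overline{g_\la}$ maps $D_\la$ onto $D_{g\la}$. So $\tau_{g,\la}=j_{g\la}\circ\overline{g_\la}\circ j_\la^{-1}$ is a monotone permutation of $\Z$, that is, an isometry, and $f_{g\la}\circ g_\la=\tau_{g,\la}\circ f_\la$. \qed

\end{document}
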